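\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\parity}{\mathsf{parity}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\zbits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{The approximate degree of the hidden string problem:\\ tight bounds and a threshold at advantage $2^{-n/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hidden string problem, an unknown $x\in\zbits^n$ is accessed by asking whether chosen words occur in it as substrings. The decision version asks for the parity of $x$. Bun and Voronova proved that approximating this function with advantage $\gamma$ over random guessing takes degree $\Omega(n/\log^2 n-\log(1/\gamma))$.

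We determine the approximate degree up to a constant factor for all $\gamma\ge 2^{-(1-\eps)n}$, for any fixed $\eps>0$. It is $\Theta(n)$ for constant error, and it remains $\Theta(n)$ for $\gamma=2^{-cn}$ with $c<1/2$. For $1/2\le c<1$ it drops to $\Theta(n/\log n)$. We also find its order throughout the transition between these regimes. The same bounds hold for quantum query complexity.
\end{abstract}

\section{Introduction}

An \emph{oracle identification} problem hides a string $x\in\zbits^n$ behind a fixed list of Boolean functions of $x$. An algorithm pays one query for each value it inspects, and must recover $x$ or compute some predicate of it. This paper concerns the following example.

\paragraph{Hidden string.}
For a binary word $s$ of length at most $n$, let $y_s(x)$ be $1$ if $s$ is a substring of $x$ and $0$ otherwise. The partial Boolean function $\HS$ maps the vector $y(x)=(y_s(x))_s$ to $\parity(x)$. Skiena and Sundaram~\cite{SS95} showed that $O(n)$ deterministic queries recover $x$. Cleve et al.~\cite{CIL12} gave a quantum algorithm with $3n/4+o(n)$ queries and a quantum lower bound of $\Omega(n/\log^2 n)$ for recovering $x$. They conjectured a linear bound and suggested the polynomial method as a possible route.

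\medskip
The \emph{approximate degree} of a function is the least degree of a bounded real polynomial that approximates it pointwise. It is at most twice the quantum query complexity~\cite{BBC01}. Bun and Voronova~\cite{BV23} proved that approximating $\HS$ to error $1/2-\gamma$ requires degree $\Omega(n/\log^2 n-\log(1/\gamma))$, and that degree $O(n-\log(1/\gamma))$ suffices. To our knowledge these are the best published bounds. They leave a gap of $\log^2 n$ for constant error, and the lower bound is trivial once $\log(1/\gamma)$ exceeds a constant times $n/\log^2 n$.

We remove both logarithms and extend the lower bound to exponentially small advantage. One might expect the upper bound of~\cite{BV23} to be the truth for all $\gamma$. We show that it is tight for $\gamma=2^{-cn}$ when $c<1/2$, but that it is too large by a factor of $\log n$ when $1/2\le c<1$.

\subsection{Techniques}

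The argument of~\cite{BV23} encodes $x$ by polynomially many random parities, from which equality tests can be approximated in constant degree. It composes these approximations with a noise-robust~\cite{She13} version of the given polynomial. A union bound over sets of parities costs one factor of $\log n$. A second factor comes from a reduction of~\cite{CIL12}, which writes addresses into the string so that each query refers to a known position. Robustness costs the additive term $\log(1/\gamma)$.

We keep their plan of re-encoding the input and composing polynomials, but change the encoding. Ours is a \emph{sparse index}: a sequence of very long bit tables, each containing few ones, from which every substring query is answered exactly by a decision tree. Exactness removes the need for robustness, and the index needs no addresses. What low-degree polynomials can learn from such tables is controlled by the number of ones, whatever the length of the tables. The $r$-th table may be probed $O(r^2)$ times per query, while each of its ones is charged only $O(\log(2r))$ bits. This imbalance is what eliminates the logarithms.

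The upper bound comes from a different observation. To certify the parity of $x$, it is enough to know which pieces $x$ is made of, without knowing their order. We show that such a certificate can always be described in $n/2+o(n)$ bits.

\subsection{Our results in detail}

Write $\adeg_\eta$ and $Q_\eta$ for approximate degree and quantum query complexity with error $\eta$. Logarithms are binary. Table~\ref{tbl} compares our bounds with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Advantage $\gamma$ & Previous work~\cite{BV23} & This work\\ \hline
constant & $\Omega(n/\log^2 n)$, $O(n)$ & $\Theta(n)$\\
$2^{-cn}$, $0<c<1/2$ & $O(n)$ & $\Theta(n)$\\
$2^{-n/2+L}$, $1\le L=o(n)$ & $O(n)$ & $\Theta\big(n/\log n+L/\log(n/L)\big)$\\
$2^{-cn}$, $1/2\le c<1$ & $O(n)$ & $\Theta(n/\log n)$\\ \hline
\end{tabular}
\caption{Approximate degree and quantum query complexity of $\HS$.}\label{tbl}
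\end{table}

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Let $n$ be sufficiently large, let $2^{-(1-\eps)n}\le\gamma<1/2$, and put $L=\max\{1,\log(2^{n/2}\gamma)\}$. Then $\adeg_{1/2-\gamma}(\HS)$ and $Q_{1/2-\gamma}(\HS)$ are both
\[
\Theta\left(\frac{n}{\log n}+\frac{L}{\log(n/L)}\right).
\]
Only the constant in the lower bound depends on $\eps$.
\end{theorem}

\begin{corollary}
The approximate degree and quantum query complexity of $\HS$ are $\Theta(n)$ for constant error and for advantage $2^{-cn}$ with fixed $0<c<1/2$. They are $\Theta(n/\log n)$ for advantage $2^{-cn}$ with fixed $1/2\le c<1$.
\end{corollary}

Theorem~\ref{thm:main} combines two lower bounds (Theorems~\ref{thm:half} and~\ref{thm:small}) with a quantum algorithm (Theorem~\ref{thm:upper}).

\subsection{Further discussion}

\paragraph{Related work.}
In the anchored variant of the problem, a query also names the position at which the substring should occur. A lower bound of $\Omega(n/\log n)$ for it appears in~\cite{CIL12,BV23}, and was recovered for quantum queries by Cornelissen et al.~\cite{CMP25}. Bun and Voronova also treat ordered search, which we do not consider.

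Several of our tools are borrowed. Chebyshev and Markov inequalities are standard in the polynomial method~\cite{NS94,BCWZ99}. Recognizing a substring from blocks of doubling lengths goes back to~\cite{KMR72}. Section~\ref{sec:small} builds on the addresses of~\cite{CIL12} and the randomized equality tests of~\cite{BV23}. The marks of Section~\ref{sec:upper} are a simplified form of the synchronizing sets of Kempa and Kociumaka~\cite{KK19}. That section also uses suffix links~\cite{Wei73}, and pins down the ends of a word by its shortest unrepeated prefix and suffix, as Carpi and de Luca do~\cite{CL99}. The gain per query in Claim~\ref{clm:guess} is analogous to the one in the greedy ordered search algorithm of~\cite{FGGS99}.

\paragraph{What remains open.}
We do not determine the degree when $\gamma=2^{-n+o(n)}$. For $\gamma=2^{-n+\ell}$ with $1\le\ell=o(n)$, our results give a lower bound of $\Omega(\ell^2/(n\log n))$ and an upper bound of $O(n/\log n)$.

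\section{Technical ideas}

\subsection{The lower bound down to advantage $2^{-n/2}$}

Take a word $A$ of length just over $n/2$ and repeat it periodically. Two consecutive windows of length $n$ have the same short substrings, and for half of all $A$ they have opposite parities. A query that separates them must contain a whole rotation of $A$. So a polynomial that tells them apart must, in effect, guess $A$ from short queries.

To see why this is hard, imagine marking about $d$ equally spaced positions of $A$, where $d$ is the degree. Any substring consists of two short ends and a run between marked positions, and the run splits into dyadic blocks. Only $O(d)$ blocks exist, and $O(n^2/d)$ ends. These are the ones of our index. A decision tree locates the blocks by scanning near the two ends of the query, and then needs just three probes to the table of ends. As a result, degree $d$ improves on blind guessing by a factor of at most $(n/d)^{O(d)}$.

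\subsection{The lower bound for smaller advantage}

Periodic strings carry only $n/2$ bits of entropy, so here we need other inputs. We use almost arbitrary strings, interrupted by separators. Each separator contains a free bit that only queries with a known position can see. A monomial correlates with parity only if it covers all these bits, and then it covers most of the string. The total contribution of such monomials is bounded by evaluating the polynomial at suitable random points.

\subsection{The upper bound}

Cut $x$ into chunks by a rule that depends only on nearby letters. For each chunk, extend it to the right until it occurs only once in $x$. Finding all these extensions in $x$ proves that the chunks occupy disjoint positions, which determines the parity.

There are few distinct chunks, so the cost of describing this certificate lies in the repeated substrings. Each maximal one is described by its first chunk and a link to another one. The links, taken up to isomorphism, cost $O(1)$ bits each. Since a repeated substring occurs at least twice, the first chunks have total length at most $n/2$. Finally, $O(d)$ quantum queries improve the chance of guessing the certificate by a factor of $(n/d)^{\Omega(d)}$.

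\section{Periodic strings and a general lower bound}\label{sec:half}

\subsection{Preliminaries}

Throughout, $n$ is sufficiently large. Positions start at $0$, and $x[i,j)$ denotes $x_i\cdots x_{j-1}$. We put $\chi(x)=(-1)^{\parity(x)}$.

\begin{definition}
A real polynomial $p$ is an \emph{$\eta$-approximation} to a partial Boolean function $f$ if $|p-f|\le\eta$ on the domain of $f$ and $-\eta\le p\le1+\eta$ on the whole Boolean cube. The least degree of such a polynomial is $\adeg_\eta(f)$.
\end{definition}

This is the definition used in~\cite{BV23}. By~\cite{BBC01}, $\adeg_\eta(f)\le2Q_\eta(f)$.

\begin{definition}
Let $\beta(d)$ be the maximum of $\min_x\chi(x)P(y(x))$ over polynomials $P$ of degree at most $d$ with $|P|\le1$ on the Boolean cube.
\end{definition}

If $p$ is a $(1/2-\gamma)$-approximation to $\HS$ of degree $d$, then $P=1/2-p$ shows that $\gamma\le\beta(d)$. We take polynomials on the Boolean cube to be multilinear, so that a bound on their absolute value extends to the solid cube.

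We use two classical facts~\cite{Riv90} about a univariate polynomial $g$ of degree at most $D$ with $|g|\le1$ on $[-1,1]$. Markov's inequality says that $|g'|\le D^2$ on $[-1,1]$. Chebyshev's bound says that $|g(t)|\le(t+\sqrt{t^2-1})^D$ for $t\ge1$.

\begin{claim}\label{clm:extra}
If $F$ has degree at most $D$ and $|F|\le M$ on $[0,1]^V$, then $|F|\le Me^{2D\sqrt\delta}$ on $[-\delta,1]^V$.
\end{claim}
\begin{proof}
Let $z\in[-\delta,1]^V$ and $c=(1/2,\dots,1/2)$. The polynomial $g(t)=F(c+t(z-c)/(1+2\delta))$ is bounded by $M$ on $[-1,1]$. At $t=1+2\delta$ it equals $F(z)$, and there $t+\sqrt{t^2-1}=(\sqrt\delta+\sqrt{1+\delta})^2\le e^{2\sqrt\delta}$.
\end{proof}

\subsection{The notion of a \emph{sparse index}}

\begin{definition}
Let $X$ be a finite set, with a Boolean vector $y(A)$ for each $A\in X$. A \emph{sparse index} consists of finitely many finite \emph{tables} $V_0,V_1,\dots$, subsets $Z_r(A)\subseteq V_r$, and a deterministic decision tree for each coordinate $s$. The tree computes $y_s(A)$ for all $A\in X$ using probes of the form ``is $v\in Z_r(A)$?''. On every path it makes at most $3$ probes to table $0$, and at most $6r^2$ probes to table $r$ for each $r\ge1$.
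\end{definition}

Let $m=\lfloor n/2\rfloor+1$. We extend each $A\in\zbits^m$ to a two-sided sequence of period $m$, and count occurrences of a word in $A$ modulo $m$. A word is \emph{short} if its length is less than $m$. For short $s$, let $y_s(A)$ indicate whether $s$ occurs in $A$.

\subsection{Decision trees for $y_s$}

\begin{claim}\label{clm:index}
For every integer $1\le d\le n/4$ there is a set $X\subseteq\zbits^m$ of size at least $2^m/(4m)$ with the following properties. No two members of $X$ are rotations of each other, and every $A\in X$ has $A_0\ne A_n$. Moreover, there is a sparse index for the short queries such that every $A\in X$ satisfies
\[
|Z_0(A)|=O(n^2/d),\qquad \sum_{r\ge1}|Z_r(A)|\log(1+r^8)=O(d\log(n/d)).
\]
\end{claim}
\begin{proof}
\textbf{Handles.} Let $k=\lceil\log m\rceil$ and take $A$ uniformly at random. Two windows of length $\lambda\le m/2$ at positions $i\not\equiv j\pmod m$ are equal with probability $2^{-\lambda}$. Indeed, view the equations $A_{i+u}=A_{j+u}$ as edges on $\mathbb Z_m$. A cycle of such edges would need the $\lambda$ consecutive residues $i+u$ to contain a coset of a nonzero subgroup, which is impossible.

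Call $A$ \emph{good} if its $m$ windows of length $3k$ are distinct. This fails with probability at most $1/m$. For good $A$, let $e(i)$ be the least $e\ge i+k$ such that $A[i,e)$ occurs only once, and call $A[i,e(i))$ the \emph{handle} at $i$. The function $e$ is nondecreasing, since a word containing a handle occurs only once. Put $\mu(i)=e(i)-i-k\le 2k$, and put $\mu=0$ when $A$ is not good. Then $\Pr[\mu(i)>t]\le m2^{-k-t}\le2^{-t}$, so $\E\mu(i)\le2$.

\textbf{Constructing the tables.} Choose $h$ with $d\le2^h<2d$, and put $\theta=m/2^h$, so $1\le\theta\le n/d$. The \emph{anchors} are the positions $\alpha_j=\lfloor j\theta\rfloor$ for $j\in\mathbb Z$. They are strictly increasing, and $\alpha_{j+2^h}=\alpha_j+m$. For a position $i$, let $f(i)$ be the least $j$ with $\alpha_j\ge i$. Each table consists of all words of length at most $2n$.

Let $Z_0(A)$ contain all words $A[i,i')$ with $i\le i'\le e(\alpha_{f(i)+1})$.

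For each dyadic interval $J=[j2^t,(j+1)2^t]$ with $0\le t\le h$, put
\[
a^-=\alpha_{(j-1)2^t},\quad a=\alpha_{j2^t},\quad a'=\alpha_{(j+1)2^t},\quad a^+=\alpha_{(j+2)2^t},\quad r(J)=e(a^+)-a^--k\ge1 .
\]
Insert into $Z_{r(J)}(A)$ the \emph{block} $A[a,e(a'))$ and the handles at $a$ and $a'$. These three words each occur only once in $A$.

\textbf{Choosing $X$.} There are fewer than $2m$ words of length less than $k$. Each $i$ modulo $m$ contributes at most $2\theta+3+\mu(\alpha_{f(i)+1})$ other words to $Z_0$. Hence $\E|Z_0|=O(m\theta)=O(n^2/d)$, where we take all $Z_r$ to be empty if $A$ is not good.

Up to periodicity there are $2^{h-t}$ dyadic intervals of length $2^t$, and each has $r(J)\le3\cdot2^t\theta+1+\mu(a^+)$. Therefore
\[
\E\sum_{r\ge1}|Z_r|\log(1+r^8)\le\sum_{t=0}^h2^{h-t}\,O(t+\log(2\theta))=O(d\log(n/d)).
\]
Since $n\in\{2m-1,2m-2\}$, we have $A_0\ne A_n$ with probability $1/2$. Each of the two quantities just bounded exceeds ten times its mean with probability at most $1/10$. So at least a quarter of all words are good, have $A_0\ne A_n$, and obey both bounds. Let $X$ contain one such word from each rotation class that has one.

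\textbf{Constructing the decision trees.} The tree for a short word $s$ works as follows.
\begin{enumerate}
\item For each $r\ge1$, probe table $r$ for every substring of $s$ of length at least $k$ that lies within the first $k+r$ or the last $k+r$ letters of $s$. Call an interval of $s$ a \emph{hit} if its word was found.
\item Probe table $0$ for $s$. If there is a hit, also probe it for the prefix of $s$ that ends at the earliest end of a hit, and for the suffix that begins at the latest start of a hit.
\item Accept if $s$ occurs in every $A'\in X$ whose tables agree with all the answers.
\end{enumerate}
Step 1 makes at most $(r+1)(r+2)\le6r^2$ probes to table $r$. If $s$ does not occur in $A\in X$, the tree rejects. Suppose instead that $s=A[i,i+|s|)$. Let $f=f(i)$, and let $g$ be the largest index with $e(\alpha_g)\le i+|s|$. If $g\le f$, then $s\in Z_0(A)$, and the tree accepts.

Assume $f<g$. Since $s$ is short, $g-f<2^h$. Tile $[f,g]$ by its maximal dyadic subintervals, and consider one of them, $J$. The parent of $J$ is not contained in $[f,g]$, so $a^-<i$ or $e(a^+)>i+|s|$. In the first case the block of $J$ lies within the first $k+r(J)$ letters of $s$. In the second it lies within the last $k+r(J)$ letters. Either way, the block and its two handles are hits.

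A word found in step 1 occurs only once in $A$. So, in the coordinates of $A$, every hit has the form $[\alpha_j,e(\alpha_{j'}))$ with $f\le j\le j'\le g$. Step 2 therefore probes $A[i,e(\alpha_f))$ and $A[\alpha_g,i+|s|)$, and both belong to $Z_0(A)$.

Let $A'\in X$ give the same answers. Then this prefix, the blocks of the tiling, and this suffix all occur in $A'$. Consecutive words in this list overlap in a handle that was found in step 1, and so occurs only once in $A'$. Their occurrences must therefore line up, and $s$ occurs in $A'$. The tree accepts.
\end{proof}

\subsection{General lower bound}

Think of $q_A$ below as the weight that a low-degree procedure puts on the guess $A$. The theorem bounds the total weight of correct guesses.

\begin{theorem}\label{thm:general}
Suppose $(y(A))_{A\in X}$ has a sparse index. Let $(q_A)_{A\in X}$ be polynomials of degree at most $d$ with $\sum_A|q_A|\le M$ on the Boolean cube. Then
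\[
\sum_{A\in X}|q_A(y(A))|\le Me^{26d}\max_{A\in X}\binom{|Z_0(A)|}{\le3d}\prod_{r\ge1}(1+r^8)^{|Z_r(A)|}.
\]
\end{theorem}
\begin{proof}
Introduce a variable for each entry of each table. Substitute the decision trees into $q_A$ and multilinearize, obtaining $F_A$. It has degree at most $3d$ in table $0$ and at most $6r^2d$ in table $r\ge1$. The trees have Boolean outputs on all Boolean inputs, so $\sum_A|F_A|\le M$ on the Boolean cube.

Put $\delta_0=1$ and $\delta_r=r^{-8}$ for $r\ge1$. Apply Claim~\ref{clm:extra}, one table at a time, to each signed sum $\sum_A\pm F_A$. On the box $\prod_r[-\delta_r,1]^{V_r}$ this gives
\[
\sum_A|F_A|\le M\exp\Big(6d+12d\sum_{r\ge1}r^{-2}\Big)\le Me^{26d}.
\]
For an entry $i$ of table $r$, write $\delta(i)=\delta_r$. Let the $v_i\in\{-\delta(i),1\}$ be independent with mean zero, so that $\E v_i^2=\delta(i)$. The coefficient in $F_A$ of the monomial with variable set $S$ is $\E[F_A(v)\prod_{i\in S}v_i/\delta(i)]$. Hence
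\[
q_A(y(A))=\E\Big[F_A(v)\sum_S\prod_{i\in S}\frac{v_i}{\delta(i)}\Big],
\]
where $S$ ranges over subsets of the disjoint union of the $Z_r(A)$ that have at most $3d$ elements in table $0$. Since $|v_i|\le1$, the inner sum is bounded in absolute value by the maximum in the statement. Now sum over $A$.
\end{proof}

\subsection{Lower bound for hidden string}

\begin{theorem}\label{thm:half}
For every integer $1\le d\le n/4$, we have $\beta(d)\le2^{-n/2}(n/d)^{O(d)}$.
\end{theorem}
\begin{proof}
Let $P$ attain $\beta(d)$, and take $X$ from Claim~\ref{clm:index}. For $A\in X$, consider the strings $A[0,n)$ and $A[1,n+1)$. They have opposite parities. Since $n\ge2m-2$, both answer each short query $s$ by $y_s(A)$. Let $T_A$ and $T'_A$ be their sets of substrings of length at least $m$. Each such substring begins with a rotation of $A$. So the sets $T_A$ are pairwise disjoint, and so are the sets $T'_A$.

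Write $P(z,T)$ for the value of $P$ when the short variables are $z$ and the other variables indicate the set $T$. Define $q_A(z)=P(z,T_A)-P(z,T'_A)$. Then $|q_A(y(A))|\ge2\beta(d)$.

Fix a Boolean $z$ and a subset $Y\subseteq X$. Include each $A\in Y$ independently with probability $\lambda$, and let $g(\lambda)$ be the expectation of $P(z,T)$, where $T$ is the union of the included sets $T_A$. This is a polynomial of degree at most $d$, bounded by $1$ on $[0,1]$. By Markov's inequality,
\[
\Big|\sum_{A\in Y}\big(P(z,T_A)-P(z,\emptyset)\big)\Big|=|g'(0)|\le2d^2 .
\]
Apply this separately to the positive and the negative terms, and then to the sets $T'_A$. We obtain $\sum_A|q_A(z)|\le8d^2$.

Theorem~\ref{thm:general} and Claim~\ref{clm:index} now give
\[
2\beta(d)\frac{2^m}{4m}\le8d^2e^{26d}\binom{O(n^2/d)}{\le3d}2^{O(d\log(n/d))}\le(n/d)^{O(d)}.
\]
The theorem follows because $m>n/2$ and $m\le n\le(n/d)^d$.
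\end{proof}

\section{Lower bound for very small advantage}\label{sec:small}

\begin{theorem}\label{thm:small}
For every integer $d\ge1$, we have $\beta(d)\le2^{-n+O(\sqrt{nd\log n})}$.
\end{theorem}
\begin{proof}
As $\beta(d)\le1$, we may assume $d\le cn/\log n$ for a small constant $c>0$. In this proof put
\[
t=\lceil\log n\rceil+1,\qquad m=\big\lceil\sqrt{nd/\log n}\,\big\rceil,\qquad\ell=\lceil n/m\rceil,\qquad D=4d.
\]

\textbf{The hard strings.} For $0\le j\le m$, define the \emph{address} $a_j=10^t1\langle j\rangle1$, where $\langle j\rangle$ is $j$ written with $t-1$ bits. For a bit $z$, let $B_j(z)=a_j\,0\,a_j\,1\,a_j\,z\,a_j$. Let $X$ consist of the strings
\[
x=B_0(z_0)\,w_1\,B_1(z_1)\cdots w_m\,B_m(z_m).
\]
The \emph{switches} $z_j$ are arbitrary bits. The \emph{payloads} $w_j$ are arbitrary words avoiding $0^t$, with fixed lengths at most $\ell$ chosen so that $|x|=n$. At least half of all words of each such length are allowed, so $|X|\ge2^{n-O(mt)}$.

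In every $x\in X$, the address $a_j$ occurs only at its four displayed positions. So if $s$ contains an address, then $y_s$ is an OR of at most four variables $\phi_{I,s}$, where $\phi_{I,s}$ indicates that the restriction $x_I$ to the interval $I$ equals $s$.

Call $s$ \emph{plain} if it contains no address. An occurrence of a plain word lies within some $a_{j-1}w_ja_j$, $a_j0a_j$ or $a_j1a_j$. The last two words occur whatever the switches are. Thus $u_s=1-y_s$ does not depend on the switches, and is a product of Boolean functions of the individual payloads. Plain words longer than $\ell+4t+4$ never occur, and we set their variables $y_s$ to zero.

\textbf{Expanding the polynomial.} Let $P$ attain $\beta(d)$. These substitutions turn it into a multilinear polynomial $R(u,\phi)$ of degree at most $D$, bounded by $1$ on the cube. Let $S$ be a set of the remaining plain words and $T$ a set of intervals, with $|S|+|T|\le D$. There are $2^{O(d(\ell+t))}$ such pairs. Write $u_S=\prod_{s\in S}u_s$, and let $c_{S,T}((s_I)_{I\in T})$ be the coefficient in $R$ of $u_S\prod_{I\in T}\phi_{I,s_I}$. For $x\in X$,
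\[
P(y(x))=\sum_{S,T}u_S(x)\,c_{S,T}((x_I)_{I\in T}).
\]
For any numbers $v_{I,s}\in[-1,1]$ we have
\begin{equation}\label{eq:form}
\Big|\sum_{(s_I)}c_{S,T}((s_I))\prod_{I\in T}v_{I,s_I}\Big|\le e^{2D}D^{2D}.
\end{equation}
To see this, substitute $u_s=\lambda_s$ for $s\in S$, substitute $\phi_{I,s}=\lambda_Iv_{I,s}$ for $I\in T$, and set all other variables to zero. By Claim~\ref{clm:extra}, the result is bounded by $e^{2D}$ when all $\lambda$'s lie in $[-1,1]$. The sum in \eqref{eq:form} is its mixed derivative at $0$, taken once in each $\lambda$. By Markov's inequality, each differentiation multiplies the bound by at most $D^2$.

\textbf{Bounding one term.} Fix $S,T$ and consider
\[
\Gamma_{S,T}=\sum_{x\in X}\chi(x)u_S(x)\,c_{S,T}((x_I)_{I\in T}).
\]
If some switch lies in no interval of $T$, flipping it shows that $\Gamma_{S,T}=0$. Assume then that all switches are covered.

Call $w_j$ \emph{clean} if each interval of $T$ either contains or avoids the whole stretch from $z_{j-1}$ to $z_j$. At most $2D$ payloads are not clean. Fix their values, in one of at most $2^{2D\ell}$ ways. Call the switches and the clean payloads \emph{cells}. Every interval of $T$ contains or avoids each cell, and every cell lies in some interval of $T$. Also $\chi(x)u_S(x)=\kappa\prod_Cg_C(x_C)$, where $C$ ranges over the cells and $|\kappa|,|g_C|\le1$. We set $g_C=0$ on forbidden payloads.

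For each cell $C$, choose one interval of $T$ containing it as its \emph{owner}. For every other $I\in T$ containing $C$ and every value $a$ of the cell, take an independent uniform sign $\xi_{I,C}(a)$. Let $v_{I,s}=0$ if $s$ disagrees with a fixed letter of $x$. Otherwise, let $v_{I,s}$ be the product over the cells $C\subseteq I$ of
\[
\begin{cases}
\xi_{I,C}(s_C)&\text{if $I$ does not own $C$,}\\[2pt]
g_C(s_C)\prod_{I'\in T\setminus\{I\},\ I'\supseteq C}\xi_{I',C}(s_C)&\text{if $I$ owns $C$.}
\end{cases}
\]
The expectation of $\prod_Iv_{I,s_I}$ vanishes unless the $s_I$ agree with the fixed letters and agree with each other on every cell. In that case they are the restrictions of a unique string $x$, and the expectation is $\prod_Cg_C(x_C)$. Averaging \eqref{eq:form} therefore gives $|\Gamma_{S,T}|\le2^{2D\ell}e^{2D}D^{2D}$.

Summing over $S$ and $T$, we get $\beta(d)|X|\le2^{O(d(\ell+t))}$. Each of $d\ell$, $dt$ and $mt$ is $O(\sqrt{nd\log n})$.
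\end{proof}

\section{Upper bound for the unbounded error regime}\label{sec:upper}

In this section put
\[
w=\lfloor(\log n)/16\rfloor,\qquad b=6w,\qquad H=\lceil\log^2n\rceil,\qquad \Lambda=\frac{n\log\log n}{\log n}.
\]
A word is \emph{repeated} if it occurs at least twice in $x$.

\subsection{Marks and pieces}

Given an ordering of $\zbits^{5w}$, let $M$ be the set of words of length $b$ whose $w+1$ substrings of length $5w$ are distinct, with the least one being the first or the last. A \emph{mark} of $x$ is a position $i\le n-b$ with $x[i,i+b)\in M$. Under a random ordering, each position is a mark with probability at most $2/(w+1)$. For each $x$, fix an ordering that gives $m\le2n/w=O(n/\log n)$ marks $i_1<\dots<i_m$.

For $j<m$, the \emph{chunk} at $i_j$ is $x[i_j,i_{j+1})$ and the \emph{piece} at $i_j$ is $x[i_j,i_{j+1}+b)$. The piece at $i_m$ is the last piece $x[i_m,n)$. There is also a first piece $x[0,i_1+b)$. If $m=0$, the only piece is $x$. Let $D(x)$ be the set of words that occur as pieces.

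\begin{claim}\label{clm:dict}
The set $D(x)$ can be described in $O(n/\log n)$ bits.
\end{claim}
\begin{proof}
Suppose $g+7w\le n$ and none of $g,\dots,g+w$ is a mark. Consider the substrings of length $5w$ that start in $[g,g+2w]$, and let the least one start at $j$. If those starting at distance at most $w$ were always distinct, then $j$ would be a mark (if $j\le g+w$) or $j-w$ would be a mark (otherwise). So two of them at distance at most $w$ are equal. It follows that $x[g+2w,g+5w)$ has a period at most $w$.

A word of length $3w$ with a period at most $w$ is determined by its first $3w-1$ letters. Indeed, suppose that two such words have periods $\pi,\pi'\le w$ and share these letters. Then the last letter of each equals the shared letter $\pi+\pi'$ places earlier.

Consequently, each letter of a piece, apart from the first $5w$ and the last $3w$, is determined by the preceding letters. There are thus at most $2^{8w}\le\sqrt n$ possible pieces of each length, and each has a description of $O(\log n)$ bits. At most $H\sqrt n$ distinct pieces have length at most $H$, and only $O(n/H)$ pieces of $x$ are longer.
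\end{proof}

For a mark $i$, let $r_i$ be the longest repeated prefix of $x[i,n)$ of length at most $H$. Let $u_i$ be the prefix of $x[i,n)$ of length $\max\{b,|r_i|+1\}$, or all of $x[i,n)$ if that is shorter. The prefixes of the words $u_i$ that have length at least $b$ form a forest $\T(x)$ under the prefix order. It has at most $m$ leaves and the following property:
\begin{equation}\label{eq:thin}
\text{if $g$ is a non-leaf node and $c\in\zbits$, then $gc$ is a substring of $x$ iff it is a node.}
\end{equation}
Indeed, such a $g$ is a prefix of some $r_i$, so it is repeated and $b\le|g|\le H$. Any occurrence of $gc$ starts at a mark $j$. Then $g$ is a prefix of $r_j$, and $gc$ is a prefix of $u_j$.

\subsection{Certificates for parity}

\begin{claim}\label{clm:cert}
There is a set $\Q(x)$ of $O(n/\log n)$ queries such that every $x'\in\zbits^n$ answering them as $x$ does has the parity of $x$. Given $D(x)$ and $\T(x)$, the set $\Q(x)$ can be described in $O(n/\log n)$ bits.
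\end{claim}
\begin{proof}
If $m=0$, take $\Q(x)=\{x\}=D(x)$. Otherwise, let $\sigma$ be the largest position such that $x[\sigma,n)$ is not repeated. For $i\le\sigma$, let $e(i)$ be the least $e$ such that $x[i,e)$ is not repeated. Let $\J$ consist of the following intervals:
\begin{itemize}
\item $[0,e(0))$, $[\sigma,n)$, and the intervals of the first and last pieces;
\item $[i,e(i))$ for every mark $i\le\sigma$ with $e(i)>i+H$.
\end{itemize}
Consider the substrings of $x$ on the maximal intervals of $\bigcup\J$. There are $O(n/H)$ of them. Call the first one $F$ and the last one $G$. The set $\Q(x)$ consists of these substrings, the words in $D(x)$, the leaves of $\T(x)$, and the words $0F,1F,G0,G1$ (omitting any that are longer than $n$).

\textbf{The answers determine the parity.} The word $F$ occurs in $x$ only as a prefix, so $0F$ and $1F$ do not occur. Hence $F$ is also a prefix of $x'$. Likewise $G$ is a suffix of $x'$. Define the marks and chunks of $x'$ using the same set $M$. Then $x'$ has first mark $i_1$ and last mark $i_m$, and it agrees with $x$ outside $[i_1,i_m)$ and on $[\sigma,n)$.

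We map each mark $i\ne i_m$ of $x$ to a mark $\varphi(i)$ of $x'$ with the same chunk. If $i>\sigma$, put $\varphi(i)=i$. If $i\le\sigma$, let $t_i$ be the longer of $x[i,e(i))$ and the piece at $i$. This word occurs only once in $x$. It is contained in a queried substring of $x$, so it occurs in $x'$. Let $\varphi(i)$ be the start of such an occurrence. As $t_i$ begins with the piece at $i$, this is a mark with the same chunk.

Suppose $\varphi(i)=\varphi(j)$ for distinct marks $i,j\le\sigma$. Then one of $t_i,t_j$ is a prefix of the other, and so is repeated, a contradiction. If $i\le\sigma<\varphi(i)$, then $t_i$ also occurs in $x$ at $\varphi(i)$, again a contradiction. So $\varphi$ is injective. The chunks of either string have total length $i_m-i_1$, so $\varphi$ is onto the chunks of $x'$. The two strings thus have the same number of ones.

\textbf{The description is short.} It suffices to describe $x$ on $\bigcup\J$. Choose a minimal subfamily of $\J$ with the same union. It covers each position at most twice, so it has total length at most $2n$ and has $O(n/H)$ members.

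Each member either is the interval of a piece, or carries a repeated word once one end letter is removed. Cut these repeated words into windows of length at most $H$, with $O(n/H)$ windows in all. The part of a window before its first mark, or the whole window if it has no mark, lies within one piece. The part starting at its first mark $j$ is repeated, so it is a prefix of $r_j$ and hence of a leaf of $\T(x)$. Each part is specified by an index into $D(x)$ or the leaves, an offset, a length, and its position in $x$. This takes $O(\log n)$ bits per part, and $O(n\log n/H)=O(n/\log n)$ bits in total.
\end{proof}

\subsection{Combinatorial claim}

\begin{claim}\label{clm:count}
Given $D(x)$, the forest $\T(x)$ can be described in $n/2+O(\Lambda)$ bits.
\end{claim}
\begin{proof}
Call $r_i$ \emph{long} if $i\ne i_m$ and the piece at $i$ is a prefix of $r_i$. If $r_i$ is not long, it is a prefix of the piece at $i$. Let $V$ be the set of long words that are maximal in the prefix order. Every $r_i$ is then a prefix of a word in the disjoint union $V\sqcup D(x)$.

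For $r=r_i\in V$, let $c(r)$ be the chunk at $i$. The word $r$ occurs at least twice, and each occurrence starts at a mark whose chunk is $c(r)$. Distinct words of $V$ cannot start at the same position. Therefore
\[
\sum_{r\in V}|c(r)|\le n/2 .
\]
Write $r=c(r)r'$. The word $r'$ is repeated, has length at most $H$, and starts at the next mark $j$. So it is a prefix of $r_j$. Choose $f(r)\in V\sqcup D(x)$ having $r'$ as a prefix.

Starting at a vertex, follow $f$, writing $c(r)$ at each $r\in V$. On reaching a piece, write it and stop. Call the resulting finite or infinite word the \emph{spelling} of the vertex. Since chunks are nonempty, induction on the number of letters shows that every vertex is a prefix of its spelling.

Each component of the graph of $f$ is a tree directed toward a piece, or a cycle with a tree directed toward each of its vertices. List the trees rooted at pieces in the lexicographic order of their roots. Then list the other trees, cycle by cycle, in cyclic order. Depth-first traversals describe the whole graph in $O(m)$ bits, without naming the vertices of $V$. Next list the words $c(r)$ in the order of traversal. This takes at most $n/2$ bits, plus $O(m\log H)$ bits for their lengths. All spellings are now known.

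Finally, $u_i$ without its last letter is a prefix of $r_i$ or of the piece at $i$, and hence of some spelling. Assign $u_i$ to a corresponding vertex. For each vertex, record in unary how many words were assigned to it, followed by their lengths and last letters. This takes $O(m\log H)=O(\Lambda)$ bits and determines $\T(x)$.
\end{proof}

\subsection{Guessing with prefix queries}

\begin{claim}\label{clm:guess}
Let $\C$ be a known set of at most $2^n$ tuples $(v_1,\dots,v_S)$ of nonempty binary words with prescribed lengths, and let $v^*\in\C$ be unknown. Suppose that, given $v_1^*,\dots,v_{j-1}^*$, one query tests whether a chosen word is a prefix of $v^*_j$. For every positive integer $d$ with $S\le d\le n/160$, a quantum algorithm with $O(d)$ queries outputs $v^*$ with probability at least
\[
\frac12\min\left\{2^{-n/4},\ \frac1{|\C|}\Big(\frac n{640d}\Big)^d\right\}.
\]
\end{claim}
\begin{proof}
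\textbf{A balanced search tree.} At stage $j$, fix values for $v_1,\dots,v_{j-1}$. Let $\Omega_u$ be the set of tuples with these values whose $j$-th word begins with $u$. A \emph{cell} is a nonempty set $\Omega_u$, or a nonempty set $\Omega_u\setminus\Omega_{u'}$ with $u$ a proper prefix of $u'$. If the fixed values are correct, two queries test whether $v^*$ lies in a cell. The cell $\Omega_u$ is \emph{final} if $u$ has the full prescribed length.

Every non-final cell $B$ splits into at most five cells, each of which is final or has size at most $|B|/2$. We discard empty sets in the following two cases.
\begin{itemize}
\item If $B=\Omega_u$, take a longest $g$ extending $u$ with $|\Omega_g|>|B|/2$. Use $\Omega_u\setminus\Omega_g$, together with $\Omega_g$ if it is final and $\Omega_{g0},\Omega_{g1}$ otherwise.
\item If $B=\Omega_u\setminus\Omega_{u'}$, take the longest prefix $g$ of $u'$ that extends $u$ and has $|\Omega_g\setminus\Omega_{u'}|>|B|/2$. Let $gc$ be the next prefix of $u'$, and let $\bar c=1-c$. Use $\Omega_u\setminus\Omega_g$, $\Omega_{gc}\setminus\Omega_{u'}$ and $\Omega_{g\bar c}$. Split the last set by the first case unless it is final.
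\end{itemize}
A final cell becomes the starting cell of the next stage. We obtain a tree of out-degree at most five whose leaves are the tuples. The depth $N$ of $v^*$ is at most $n+S$.

With probability $1/2$, the algorithm walks down this tree at random. If $N\le n/10$, the walk finds $v^*$ with probability at least $5^{-n/10}\ge2^{-n/4}$. With the remaining probability it runs the procedure below, which we analyze for $N>n/10$. Put $K=\lfloor n/(20d)\rfloor\ge8$.

\textbf{One round.} Suppose the current cell $B_0$ contains $v^*$. Starting from $\mathcal P_0=\{B_0\}$, form partitions $\mathcal P_1,\dots,\mathcal P_K$ by repeatedly splitting all non-final cells of the current stage. Let $B_i\in\mathcal P_i$ be the cell containing $v^*$. Let $\omega$ be the uniform measure on $B_0$, and let $E_i$ be conditional expectation with respect to $\mathcal P_i$. Identify a function $f$ on $\mathcal P_K$ with the vector $\sum_{B\in\mathcal P_K}\sqrt{\omega(B)}f(B)|B\rangle$.

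Prepare the unit vector $\frac1{\sqrt2}|0\rangle\otimes\mathbf 1+\frac1{\sqrt{2K}}\sum_{i=1}^K|i\rangle\otimes\mathbf 1$. On $|i\rangle|B\rangle$, test whether the cell of $\mathcal P_i$ containing $B$ contains $v^*$, and abort if it does not. This takes $O(1)$ queries, including uncomputation. The surviving unnormalized vector is
\[
\frac1{\sqrt2}|0\rangle\otimes\mathbf 1+\frac1{\sqrt{2K}}\sum_{i=1}^K|i\rangle\otimes\mathbf 1_{B_i}.
\]
Now apply the linear map given by $|0\rangle\otimes f\mapsto E_0f$ and $|i\rangle\otimes f\mapsto(E_i-E_{i-1})f$ for $i\ge1$. These operators are orthogonal projections with orthogonal ranges. The map is therefore a contraction, and can be implemented as one outcome of a measurement. Abort on the other outcome. Finally, measure a cell of $\mathcal P_K$ and make it the current cell. The result is $B_K$ with probability
\[
\frac{|B_K|}{|B_0|}\cdot\frac12\left(1+\frac1{\sqrt K}\sum_{i=1}^K\Big(1-\frac{|B_i|}{|B_{i-1}|}\Big)\right)^2 .
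\]
The factor multiplying $|B_K|/|B_0|$ is always at least $1/2$. Call the round \emph{full} if $B_{K-1}$ is not final. In a full round the first $K-1$ summands are at least $1/2$, so the factor is at least $K/8$.

\textbf{All rounds.} Along the path to $v^*$, at most $S$ rounds are not full, and at least $N/K-S\ge d$ rounds are full. There are at most $(n+S)/K+S=O(d)$ rounds, and we stop the algorithm after that many. The ratios $|B_K|/|B_0|$ multiply to $1/|\C|$. So the success probability is at least $2^{-S}(K/8)^d/|\C|\ge(n/(640d))^d/|\C|$.
\end{proof}

\subsection{Upper bound for hidden string}

\begin{theorem}\label{thm:upper}
There is a constant $C\ge 640$ such that, for every integer $d$ with $Cn/\log n\le d\le n/C$, a quantum algorithm with $O(d)$ queries computes $\HS$ with advantage at least
\[
2^{-O(\Lambda)}\min\Big\{2^{-n/4},\ 2^{-n/2}\big(n/(Cd)\big)^d\Big\}.
\]
\end{theorem}
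\begin{proof}
The \emph{skeleton} of $\T(x)$ lists its roots and the shape of each tree, with the children of each branching node ordered by their last letter. It records the length of each maximal path of one-child nodes. The roots form a subset of $\zbits^b$, so the skeleton takes $2^b+O(m\log H)=O(\Lambda)$ bits.

What the skeleton omits is the word read along each of these paths. There are at most $2m\le d$ such \emph{segments}, and we order them from the roots downward. Given the skeleton and the earlier segments, we know the node $g$ at which the next segment starts. By \eqref{eq:thin}, a word $u$ no longer than that segment is a prefix of it iff $gu$ is a substring of $x$. This is the prefix query required by Claim~\ref{clm:guess}.

The algorithm is as follows.
\begin{enumerate}
\item Guess descriptions of $D(x)$ and the skeleton uniformly at random.
\item Let $\C$ be the set of segment tuples of all strings consistent with these guesses. Use Claim~\ref{clm:guess} to guess $\T(x)$.
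\item Guess the description of $\Q(x)$ from Claim~\ref{clm:cert}, and make these queries classically.
\item If all strings of length $n$ consistent with the answers in step 3 have the same parity, output it. Otherwise output a random bit.
\end{enumerate}
The algorithm also outputs a random bit if it aborts, meets a malformed guess, or would exceed its budget of $O(d)$ queries.

By Claims~\ref{clm:dict} and~\ref{clm:cert}, the guesses in steps 1 and 3 are correct with probability $2^{-O(\Lambda)}$. We have $|\C|\le2^n$ trivially, and $|\C|\le2^{n/2+O(\Lambda)}$ by Claim~\ref{clm:count}. If all guesses are correct, step 4 outputs the parity. Any output other than the random bit is always correct. So the advantage is at least half the probability that all guesses are correct, and Claim~\ref{clm:guess} gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since $\adeg_\eta\le2Q_\eta$, it suffices to bound the degree from below and the query complexity from above. Note that $1\le L\le n/2$.

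\paragraph{Lower bound.}
Let $d=\adeg_{1/2-\gamma}(\HS)$, so $d\ge1$ and $\gamma\le\beta(d)$. Theorem~\ref{thm:small} gives $\eps n=O(\sqrt{nd\log n})$, that is, $d=\Omega(\eps^2n/\log n)$.

It remains to show that $d=\Omega(L/\log(n/L))$. This is clear if $L=1$ or $d>n/4$. Otherwise, Theorem~\ref{thm:half} gives $L\le C'd\log(n/d)$ for an absolute constant $C'$. The function $u\log(n/u)$ is increasing for $u\le n/e$. At $u=cL/\log(n/L)$ its value is at most $c(2+\log(1/c))L$, which is less than $L/C'$ for a small constant $c$. Hence $d>cL/\log(n/L)$.

\paragraph{Upper bound.}
Let $C$ be as in Theorem~\ref{thm:upper}, let $B\ge C$ be a large constant, and put $\delta=(4BC)^{-2}$. If $L\ge\delta n$, the deterministic algorithm of~\cite{SS95} uses $O(n)=O(L/\log(n/L))$ queries.

Otherwise, take
\[
d=\left\lceil B\max\Big\{\frac n{\log n},\ \frac L{\log(n/L)}\Big\}\right\rceil\le\frac n{eC}.
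\]
The function $u\log(n/(Cu))$ is increasing for $u\le n/(eC)$. Its value at $u=Bn/\log n$ is at least $B\Lambda/2$. Its value at $u=BL/\log(n/L)$ is at least $BL/2$, because there $n/(Cu)\ge\sqrt{n/L}$. Thus $(n/(Cd))^d\ge2^{B(L+\Lambda)/4}$. For large enough $B$, Theorem~\ref{thm:upper} gives advantage at least
\[
\min\{2^{-n/4-o(n)},\ 2^{-n/2+L}\}\ge\gamma
\]
with $O(d)$ queries. \qed

\end{document}
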